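# Surjectivity from injectivity: a one-lemma proof of the Larson–Sweedler theorem for multiplier Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Daele and Wang proved that an algebra with a full regular comultiplication and faithful left and right integrals is a regular multiplier Hopf algebra. In the known proofs, injectivity of the canonical maps is the easy half, and surjectivity needs a separate construction. We show that the easy half suffices: the injectivity argument works with arbitrary coefficients, and taking coefficients in a cokernel gives surjectivity. The proof is self-contained, works over any field, and does not use fullness. As a complement, we show that neither integral can be omitted.

## 1. The theorem and its known proofs

Let $A$ be an algebra over a field $k$, not necessarily unital. We assume that the product is non-degenerate: $aA=0$ or $Aa=0$ implies $a=0$. Write $\iota$ for identity maps and $M(A\otimes A)$ for the multiplier algebra of $A\otimes A$.

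A *regular comultiplication* is a homomorphism $\Delta:A\to M(A\otimes A)$ with two properties. First, the four *canonical maps*

$$
\begin{aligned}
T_1(a\otimes b)&=\Delta(a)(1\otimes b), & T_2(c\otimes a)&=(c\otimes1)\Delta(a),\\
T_3(a\otimes b)&=(1\otimes b)\Delta(a), & T_4(c\otimes a)&=\Delta(a)(c\otimes1)
\end{aligned}
$$

take values in $A\otimes A$. Second, $\Delta$ is coassociative: for all $a,x,y\in A$,

$$
(x\otimes1\otimes1)\,(\Delta\otimes\iota)\big(\Delta(a)(1\otimes y)\big)
=(\iota\otimes\Delta)\big((x\otimes1)\Delta(a)\big)\,(1\otimes1\otimes y). \tag{1}
$$

The pair $(A,\Delta)$ is a *regular multiplier Hopf algebra* if the four canonical maps are bijections of $A\otimes A$ [V1].

A *left integral* $\varphi$ and a *right integral* $\psi$ are non-zero linear functionals satisfying, for all $a,x\in A$,

$$
(\iota\otimes\varphi)\big((x\otimes1)\Delta(a)\big)=\varphi(a)x,
\qquad
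(\psi\otimes\iota)\big(\Delta(a)(1\otimes x)\big)=\psi(a)x .
$$

A functional $\varphi$ is *faithful* if the bilinear form $(a,b)\mapsto\varphi(ab)$ is non-degenerate on both sides.

> **Theorem.** Let $\Delta$ be a regular comultiplication on $A$. If there are a faithful left integral and a faithful right integral, then $(A,\Delta)$ is a regular multiplier Hopf algebra.

### Previous work

Larson and Sweedler [LS] treated finite-dimensional bialgebras, where one integral suffices. The Theorem is the main result of Van Daele and Wang [VW, Theorem 2.3]. They work over $\mathbb C$ and also assume that $\Delta$ is *full*, meaning that both legs of $\Delta$ are all of $A$. Kahng and Van Daele [KV] extended the method to weak multiplier Hopf algebras. Van Daele [V2] showed that fullness is redundant and gave one-sided refinements.

The simplest proofs I know are those of [VW] and [V2]. Both follow the same plan, given here with the numbering of [VW].

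1. Prove injectivity by multiplying by $\Delta(b)$ and integrating (Lemma 2.4).
2. Construct the element
$$(\iota\otimes\iota\otimes\varphi)\big(\Delta_{13}(a)\Delta_{23}(b)(1\otimes c\otimes1)\big).$$
Use coassociativity and a second integration to show that $T_1$ sends it to $(\iota\otimes\varphi)(\Delta(a)(1\otimes b))\otimes c$ (Lemma 2.6).
3. Describe the legs of $\Delta$ by slice maps, and show that they do not depend on the side on which one multiplies (Propositions 1.6 and 1.7).
4. Use a duality argument, and faithfulness again, to show that the elements $(\iota\otimes\varphi)(\Delta(a)(1\otimes b))$ span the left leg (Lemma 2.7).

### What is new

The proof below deduces both injectivity and surjectivity from step 1, stated with arbitrary coefficients. That lemma contains the only integration in the proof. No preimage is constructed, and steps 3 and 4 disappear.

From step 2 we keep only one coassociativity identity, (4) below, which involves no integral. It is a form of the familiar pentagon equation (compare [V3, §1]). The removal of fullness, a result due to [V2], takes one sentence.

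Section 4 is not part of the proof. It gives a bialgebra with a faithful left integral that is not a Hopf algebra. I know of no earlier such example.

## 2. The idea

Suppose for this section that $A$ is an ordinary bialgebra with a faithful left integral $\varphi$, and use Sweedler notation. For **every** unital right $A$-module $X$, the map

$$
X\otimes A\to X\otimes A,\qquad m\otimes a\mapsto ma_{(1)}\otimes a_{(2)},
$$

is injective. Indeed, multiplying the image by $\Delta(b)$ and applying $\iota\otimes\varphi$ returns $m\,\varphi(ab)$, and $\varphi$ is faithful.

Taking $X=A$ shows that $T_2$ is injective. Now take $X=\operatorname{coker}T_1$, with $A$ acting on the second factor. Then

$$
[a_{(1)}\otimes1]\otimes a_{(2)}\ \longmapsto\ [a_{(1)}\otimes a_{(2)}]\otimes a_{(3)}=0 .
$$

So the element on the left is zero, and the counit gives $[a\otimes1]=0$. These classes generate $X$, so $T_1$ is surjective.

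The next section runs this argument without a unit or counit.

## 3. Proof of the Theorem

We use non-degeneracy in the following form. A tensor is zero if it is killed by multiplication by every $x\in A$, in a fixed factor and on a fixed side. To see this, expand in a basis of the other factors. We call this *cancelling* $x$.

### Symmetry

The hypotheses are preserved by reversing the product of $A$. They are also preserved by flipping $\Delta$, which exchanges left and right integrals. We include the routine check.

By cancellation, (1) is equivalent to

$$
\begin{aligned}
&(x\otimes1\otimes1)\,(\Delta\otimes\iota)\big((1\otimes y')\Delta(a)(1\otimes y)\big)\,(x'\otimes1\otimes1)\\
&\quad=(1\otimes1\otimes y')\,(\iota\otimes\Delta)\big((x\otimes1)\Delta(a)(x'\otimes1)\big)\,(1\otimes1\otimes y),
\end{aligned}
$$

and this condition is unchanged by either operation. Likewise, left invariance is equivalent to $(\iota\otimes\varphi)((x\otimes1)\Delta(a)(c\otimes1))=\varphi(a)xc$, and hence to its mirror image

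$$
(\iota\otimes\varphi)\big(\Delta(a)(c\otimes1)\big)=\varphi(a)c. \tag{2}
$$

The same applies to $\psi$.

Up to flips of $A\otimes A$, the two operations permute $T_1,\dots,T_4$ transitively. It is therefore enough to prove injectivity for one of these maps and surjectivity for one of them.

### The lemma

> **Lemma.** Let $a_1,\dots,a_n\in A$ be linearly independent, and let $f_1,\dots,f_n$ be linear maps from $A$ to a vector space $X$. If
> $$\sum_i(f_i\otimes\iota)\big(\Delta(a_i)(c\otimes1)\big)=0\quad\text{for all }c\in A,$$
> then every $f_i$ is zero.

*Proof.* Multiplying the second factor on the right by elements of $A$ and adding, we get $\sum_i(f_i\otimes\iota)(\Delta(a_i)z)=0$ for all $z\in A\otimes A$. Take $z=\Delta(b)(c\otimes1)$ and apply $\iota\otimes\varphi$. By (2),

$$
\sum_i\varphi(a_ib)\,f_i(c)=0\qquad\text{for all } b,c\in A.
$$

Since $\varphi$ is faithful, the functionals $\varphi(a_i\,\cdot\,)$ are linearly independent. Hence $f_i(c)=0$. ∎

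### Injectivity

Suppose $T_2(\sum_i c_i\otimes a_i)=0$, with the $a_i$ linearly independent. The Lemma applies to $f_i(y)=c_iy$ and gives $c_iA=0$, so $c_i=0$. Thus $T_2$ is injective. By symmetry, so are all four canonical maps.

### Surjectivity

For each pair $a,b\in A$, write

$$
\Delta(a)(1\otimes b)=\sum_i p_i\otimes a_i \tag{3}
$$

with the $a_i$ linearly independent. Let $V$ be the span of all the $p_i$ so obtained, so that $T_1(A\otimes A)\subseteq V\otimes A$. Put $N=T_1(V\otimes A)$.

Fix $a,b$ and their expression (3). Given $c\in A$, write $\Delta(b)(c\otimes1)=\sum_j r_j\otimes s_j$. Then

$$
\sum_i p_i\otimes\Delta(a_i)(c\otimes1)
=\sum_j(\Delta\otimes\iota)\big(\Delta(a)(1\otimes s_j)\big)\,(1\otimes r_j\otimes1). \tag{4}
$$

Indeed, after left multiplication by $x\otimes1\otimes1$, both sides become

$$
(\iota\otimes\Delta)\big((x\otimes1)\Delta(a)\big)\,\big(1\otimes\Delta(b)(c\otimes1)\big).
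$$

For the left side this holds because $\Delta$ is multiplicative, and for the right side it holds by (1). Cancelling $x$ gives (4).

The right side of (4) lies in $N\otimes A$, because $\Delta(a)(1\otimes s_j)\in V\otimes A$. So the Lemma applies to

$$
f_i:A\to(A\otimes A)/N,\qquad f_i(y)=[\,p_i\otimes y\,],
$$

and gives $p_i\otimes A\subseteq N$. Since $a$ and $b$ were arbitrary,

$$
T_1(A\otimes A)\ \subseteq\ V\otimes A\ \subseteq\ T_1(V\otimes A).
$$

As $T_1$ is injective, the outer terms force $V\otimes A=A\otimes A$. The second inclusion now says that $T_1$ is surjective. By symmetry, so are all four canonical maps. This proves the Theorem. ∎

## 4. Complement: both integrals are needed

The right integral enters the proof only through symmetry, and in finite dimensions one integral suffices [LS]. One might therefore hope to omit one of the integrals. The following example, and its flip, show that this is impossible even with a unit and a counit.

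> **Proposition.** Over any field there is a bialgebra $B$ with a faithful left integral for which $T_1$ is not injective. In particular, $B$ is not a Hopf algebra.

Up to transposition, $B$ is the case $q=1$ of the one-sided quantum group of Rodríguez-Romo and Taft [RT]. What we add is the faithful integral.

*Proof.* **The bialgebra.** Put $\omega_{12}=1$, $\omega_{21}=-1$ and $\omega_{11}=\omega_{22}=0$. Let $B$ be the unital algebra generated by the entries of a $2\times2$ matrix $u=(u_{ij})$, subject to

$$
u_{i1}u_{j2}-u_{i2}u_{j1}=\omega_{ij}1\qquad(i,j\in\{1,2\}). \tag{5}
$$

These relations say $\sum_{l,m}u_{il}u_{jm}\omega_{lm}=\omega_{ij}1$. They are therefore respected by $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$ and $\varepsilon(u_{ij})=\delta_{ij}$, so $B$ is a bialgebra.

For words $I=i_1\cdots i_m$ and $J=j_1\cdots j_m$ in the letters $1,2$, put $u_{IJ}=u_{i_1j_1}\cdots u_{i_mj_m}$. Write $[I;r,s]$ for $u_{IJ}$ when $J$ consists of $r$ ones followed by $s$ twos.

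We use the following case of the diamond lemma [B]. If rewriting rules decrease a monomial well-order and have no overlap or inclusion ambiguities, then the irreducible monomials form a basis of the quotient algebra. The rules

$$u_{i2}u_{j1}\to u_{i1}u_{j2}-\omega_{ij}1$$

decrease the degree-lexicographic order with $u_{11}<u_{21}<u_{12}<u_{22}$, and they have no ambiguities. Hence the elements $[I;r,s]$ form a basis of $B$.

**The map $T_1$ is not injective.** Let

$$v=\begin{pmatrix}u_{22}&-u_{12}\\-u_{21}&u_{11}\end{pmatrix}.$$

By (5), $uv=1$. Hence the first column $w$ of $vu-1$ satisfies $uw=0$. Its entry $w_2=u_{11}u_{21}-u_{21}u_{11}$ is a difference of distinct basis elements, so $\sum_j u_{1j}\otimes w_j\neq0$. But

$$
T_1\Big(\sum_j u_{1j}\otimes w_j\Big)=\sum_l u_{1l}\otimes(uw)_l=0 .
$$

**The integral.** For a word of even length, put

$$
\eta(i_1\cdots i_{2m})=\prod_{l=1}^{m}\omega_{i_l,\,i_{2m+1-l}} .
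$$

This is non-zero exactly when letters in mirror positions differ, and it then equals $\pm1$. Applying (5) from the middle outwards gives

$$
\sum_K u_{IK}\,\eta(K)=\eta(I)1. \tag{6}
$$

Choose a sequence $\nu(1),\nu(2),\dots$ in which every non-negative integer occurs infinitely often. Define

$$
\varphi([I;r,s])=
\begin{cases}
\eta(I)&\text{if } r+s=2^n \text{ and } \min(r,s)=\nu(n)\text{ for some } n\ge1,\\
0&\text{otherwise.}
\end{cases}
$$

Since $\Delta([I;r,s])=\sum_K u_{IK}\otimes[K;r,s]$, equation (6) shows that $\varphi$ is left invariant.

**Faithfulness.** Let $x\neq0$ be a combination of basis elements of length at most $d$, and let $[I;r,s]$ occur in it with coefficient $\alpha\ne0$. Choose $n$ with $\nu(n)=r$ and $2^{n-1}>d$. Put $t=2^n-r-s$, so that $t>d$, and choose a word $L$ of length $t$ with $\eta(IL)\neq0$.

For each basis element $[I';r',s']$ occurring in $x$, we have

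$$
[I';r',s']\,[L;0,t]=[I'L;\,r',\,s'+t].
$$

Suppose that $\varphi$ does not vanish on this product.

- Its length is a power of $2$ within distance $d$ of $2^n$, hence equal to $2^n$. So $r'+s'=r+s$.
- We have $r'=\min(r',s'+t)=\nu(n)=r$, and so $s'=s$.
- We have $\eta(I'L)\neq0$. Since $L$ contains the second half of this word, $I'=I$.

Thus $\varphi(x\,[L;0,t])=\pm\alpha\neq0$.

For the other side, choose instead $\nu(n)=s$ and $\eta(LI)\ne0$, and use $[L;t,0]\,[I';r',s']=[LI';t+r',s']$. The same argument gives $\varphi([L;t,0]\,x)=\pm\alpha\neq0$. So $\varphi$ is faithful. ∎
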